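\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\pa{\partial}
\def\ve{\varepsilon}
\def\E{\mathcal E}
\def\W{\mathcal W}

\title{Asymptotics for wave Klein-Gordon systems by a normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen and Lindblad on the asymptotics of wave-Klein-Gordon systems with small, compactly supported data. After a multiple of the square of the Klein-Gordon field is added to the wave field, the source of the wave equation becomes asymptotically homogeneous. The behavior of the wave field can then be found before anything is known about the phase of the Klein-Gordon field, and no oscillatory integral has to be estimated. The semilinear and the quasilinear system are treated at once, and global existence comes from the same computation.
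\end{abstract}

\maketitle

\section{Introduction}

\subsection{The systems}
Let $\Box=-\pa_t^2+\sum_{i=1}^3\pa_i^2$. We consider real solutions of
\begin{equation}\label{system}
\begin{split}
&-\Box u=(\pa_t\phi)^2+\phi^2,\\
&-\Box\phi+\phi=uP\phi,\qquad P=c+H^{\alpha\beta}\pa_\alpha\pa_\beta,
\end{split}
\end{equation}
where $c$ and $H^{\alpha\beta}=H^{\beta\alpha}$ are real constants. The choices $P=1$ and $c=0$ give the semilinear and the quasilinear system of Chen and Lindblad \cite{CL}. The second one is a model for the Einstein-Klein-Gordon equations, in which $u$ plays the role of the perturbation of the metric.

We write $r=|x|$, $\omega=x/r$, and, in the cone $\mathcal C=\{r<t\}$,
\[
\rho=\sqrt{t^2-r^2},\qquad y=x/t,\qquad \gamma=t/\rho=(1-|y|^2)^{-\frac12}.
\]
The derivatives $\rho_\alpha=\pa_\alpha\rho$ are the components of $\gamma(1,-y)$, so
\[
p(y)=c-H^{\alpha\beta}\rho_\alpha\rho_\beta
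\]
is a function of $y$ alone. Let $K=\{t\geq2,\ t-r\geq1\}$. Our purpose is to give a simpler proof of the main theorem of \cite{CL}, Theorem 1.1 there, in the following form.

\begin{theorem}[Asymptotic behavior]\label{thm}
Let $N\geq8$ and $0<\delta\leq\frac12$. Consider smooth data at $t=2$, supported in $\{|x|\leq1\}$, with
\[
\|(u,\phi)\|_{H^{N+1}}+\|(\pa_tu,\pa_t\phi)\|_{H^N}\leq\ve .
\]
If $\ve$ is small enough, depending on $N$, $\delta$ and $P$, then the solution of \eqref{system} exists for all $t\geq2$ and vanishes outside $K$. There are functions $U(y)$ and $a_+(y)=\overline{a_-(y)}$ such that, in $K$,
\begin{align}
u&=\frac{U(y)}\rho+O\big(\ve t^{-1}(t-r)^{-1+\delta}\big),\label{asu}\\
\phi&=\rho^{-\frac32}\big(e^{i\theta}a_+(y)+e^{-i\theta}a_-(y)\big)+O(\ve t^{-\frac52+\delta}),
\qquad\theta=\rho-\tfrac12p(y)U(y)\ln\rho,\label{asphi}
\end{align}
and $|a_\pm(y)|\leq C\ve(1-|y|^2)^{\frac N2-1}$. Where $t-r\leq4$, one has $|\phi|\leq C\ve t^{-\frac52+\delta}$. The radiation field $F(q,\omega)=\lim_{r\to\infty}ru(r-q,r\omega)$ exists, and there is a function $A(\omega)$ such that, in $K$,
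\begin{equation}\label{asF}
|ru-F(r-t,\omega)|\leq C\ve\,\frac{t-r}t,\qquad
|F(r-t,\omega)-A(\omega)|\leq C\ve(t-r)^{-1+\delta}.
\end{equation}
\end{theorem}

The proof also gives the properties of $U$ that accompany the theorem in \cite{CL}. For a function $g$ on $\mathcal C$, extended by zero, we denote the forward solution of the wave equation by
\[
(-\Box)^{-1}g\,(t,x)=\frac1{4\pi}\int_{\mathbb R^3}g(t-|z|,x-z)\,\frac{dz}{|z|}.
\]

\begin{lemma}\label{lemU}
The amplitudes determine $U$. More precisely,
\begin{equation}\label{eqU}
U/\rho=(-\Box)^{-1}G_\infty,\qquad-\Box(U/\rho)=G_\infty,\qquad G_\infty=2\rho^{-3}(1+\gamma^2)a_+a_- .
\end{equation}
If $\Omega^I$ is a product of at most $N-6$ boosts and rotations, then $(\gamma\,\Omega^IU)(s\omega)$ has a limit as $s\uparrow1$. For $|I|=0$ the limit is $A(\omega)$.
\end{lemma}

\begin{remark}
For the semilinear system $p=1$. For the quasilinear system $\theta$ depends only on $U$ and $H$, and $\theta-\rho=O(\ve\ln\rho)$ on each ray, as asserted in \cite{CL}. The first bound in \eqref{asF} is written there as $|u-F/r|\leq C\ve(1+t+r)^{-2}(t-r)$. The two forms are equivalent in the wave zone $r\geq t/2$. Ours remains valid near $r=0$, where $F/r$ is singular. The paper \cite{CL} also contains a separate theorem on scattering from infinity, which we do not treat.
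\end{remark}

Global existence for the quasilinear system is due to LeFloch-Ma \cite{LM}, who developed the hyperboloidal method of Klainerman \cite{K}. Ionescu-Pausader \cite{IP} proved global existence and modified scattering by Fourier analysis. The expansions in physical space were found in \cite{CL}. That analysis was carried over to the massive Maxwell-Klein-Gordon system by Chen \cite{C}, and to the trace of the metric in the Einstein-Klein-Gordon system by Ma-Wu-Zhang \cite{MWZ}, where the leading oscillations of the source cancel. Borges \cite{B} treats a Dirac-wave system by wave packets.

The individual tools used below are known. Quadratic corrections go back to Shatah \cite{S}; see Katayama \cite{Ka} for algebraic ones in wave-Klein-Gordon systems. Reduction to an oscillator along rays appears in \cite{K,D,LS,LM}. The gain near the light cone in Lemma \ref{lemODE} is as in Duan-Ma \cite[Proposition 2.7]{DM}, and Lemma \ref{lemJohn} is an estimate of the type used by John \cite{J}. Our wave energy corresponds to the scaling multiplier, which LeFloch-Oliver-Tsutsumi \cite{LOT} applied to this model; we write it on hyperbolic space, as in Tataru \cite{T}. Growth rates that increase with the order come from \cite{LM}, and the two integrations that produce the radiation field are as in \cite{L,CL}. Our contribution is Proposition \ref{propNF} and its use for both existence and asymptotics. We assume only standard local theory, Sobolev embedding, and the solution formulas for the linear wave equation.

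\subsection{Heuristics for Asymptotics}
In \cite{CL}, the field $\phi$ is first expanded with a phase containing $\int u\,d\rho$. The expansion is inserted in the wave equation, $u$ is split into four parts, and the oscillating part is estimated by an integration by parts in the solution formula. Then $\phi$ is expanded a second time. These steps come after a separate existence proof, and they are repeated for the quasilinear system.

We remove the oscillation before solving the equation. Put $\Phi=\rho^{3/2}\phi$, and let a prime denote $\pa_\rho$ at fixed $y$. To leading order $\Phi''=-\Phi$, and
\[
-\rho^3\Box u\approx\Phi^2+\gamma^2\Phi'^2,\qquad
-\rho^3\Box(\phi^2)\approx(\Phi^2)''\approx2(\Phi'^2-\Phi^2).
\]
It follows that
\[
-\rho^3\Box\Big(u+\frac{1-\gamma^2}4\phi^2\Big)\approx\frac{1+\gamma^2}2\,(\Phi^2+\Phi'^2).
\]
The last factor is the energy of the oscillator. It does not involve the phase, and after a small correction its derivative is of size $\rho^{-2}$. Since this is integrable with room to spare, the crude bounds given by a bootstrap assumption suffice to show that the source is asymptotically homogeneous, even after vector fields are applied. We obtain in one step the sharp decay of $u$, which closes the bootstrap, and the expansion \eqref{asu}. The phase of $\phi$ is computed once, at the end, when $U$ is already known.

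\section{Notations}

\subsection{Hyperboloidal coordinates}
Let $L_i=t\pa_i+x_i\pa_t$, $\Omega_{ij}=x_i\pa_j-x_j\pa_i$ and $S=t\pa_t+x_i\pa_i=\rho\pa_\rho$. Repeated indices are summed. Our expansions are in powers of
\[
h=\gamma/\rho=\gamma^2/t .
\]
In $K$ we have $t\leq\rho^2$, and hence $\rho^{-1}\leq h\leq1$. The identities $S=t\gamma^{-2}\pa_t+y_iL_i$ and $\pa_i=t^{-1}L_i-y_i\pa_t$ give
\begin{equation}\label{frame}
\pa_\rho=\gamma^{-1}(\pa_t+hy_iL_i),\qquad
\pa_\alpha=\rho_\alpha\pa_\rho+h\,\ell_\alpha^i(y)L_i,
\end{equation}
where the $\ell_\alpha^i$ are polynomials. We use two forms of the wave operator:
\begin{align}
-\Box&=\gamma^{-2}\big(\pa_t^2-hL_i\pa_i+hy_iL_i\pa_t\big),\label{box1}\\
-\Box&=\pa_\rho^2+3\rho^{-1}\pa_\rho-\rho^{-2}\triangle_y .\label{box2}
\end{align}
Here $\triangle_y=\sum_iL_i^2-\sum_{i<j}\Omega_{ij}^2$ is the Laplacian of the unit hyperboloid.

\subsection{Vector fields}
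The letter $\Omega$ stands for any of the $L_i$, $\Omega_{ij}$, and $Z$ for any of the $\Omega$, $\pa_\alpha$. Each $Z$ commutes with $\Box$, and $[Z,\pa_\alpha]$ and $[Z,S]$ are constant multiples of translations. Also $\Omega\rho=0$ and $[\Omega,S]=0$. With $Z^I$ denoting a product of $|I|$ such fields, we set
\[
|f|_k=\sum_{|I|\leq k}|Z^If| .
\]
For $|I|\geq1$ the functions $Z^It$, $Z^Ix_i$ and $Z^I(\rho^2)$ are polynomials of degree at most one. Since $t\leq\rho^2$, the chain rule shows that in $K$
\begin{equation}\label{weights}
|y|_k\lesssim1,\qquad|t^a\rho^b|_k\lesssim t^a\rho^b\qquad(a,b\in\mathbb R).
\end{equation}
Thus powers of $t$, $\rho$, $\gamma$ and $h$ can be moved in and out of $|\cdot|_k$.

Let $\kappa>0$ be a small number, the growth rate allowed in the bootstrap. We write
\begin{equation}\label{defO}
f=O_k(g)\qquad\text{if}\qquad|f|_j\lesssim\gamma^j\rho^{n\kappa}g\quad\text{for }0\leq j\leq k,
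\end{equation}
with a positive integer $n$ that depends only on $N$. The notation is used finitely many times, and we fix $\kappa$ so small that every exponent $n\kappa$ that occurs is at most $\delta$. Implicit constants depend only on $N$, $\delta$ and $P$.

By the Leibniz rule, $O_k(g_1)O_k(g_2)=O_k(g_1g_2)$. If $f=O_{k+1}(g)$, then $Zf=O_k(\gamma g)$ by definition, so \eqref{frame} and \eqref{weights} give
\begin{equation}\label{rules}
f'=O_k(g),\qquad\rho^{\frac32}\pa_\alpha(\rho^{-\frac32}f)=\rho_\alpha f'+O_k(\gamma hg).
\end{equation}
In the same way, $f=O_{k+2}(g)$ implies $\rho^{-2}\triangle_yf=O_k(h^2g)$.

\subsection{Integration}
Let $H_\rho$ be the hyperboloid $t=\sqrt{\rho^2+|x|^2}$. On it we use the norms
\[
\|f\|^2=\int_{H_\rho}|f|^2\,dx,\qquad\|f\|_*=\rho^{-\frac32}\|\gamma^{-\frac12}f\| .
\]
The second is the $L^2$ norm of $f(\rho,\cdot)$ for the Riemannian volume $dV$ of the unit hyperboloid. If $x$ is taken as the coordinate on $H_\rho$, then $L_i=t\pa_{x_i}$, and $t$ is comparable to $t_0=t(x_0)$ on the ball $|x-x_0|\leq t_0/2$. The embedding $H^2\subset L^\infty$, rescaled to this ball, gives the Klainerman-Sobolev inequality
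\begin{equation}\label{KS}
t^{\frac32}|f|\lesssim\sum_{|I|\leq2}\|L^If\|,\qquad\text{and hence}\qquad
\gamma|f|\lesssim\sum_{|I|\leq2}\|L^If\|_* .
\end{equation}

\section{Existence proof}

\subsection{Bootstrap assumption}
For $\rho\geq2$ we define
\[
E(\rho,\psi)=\int_{H_\rho}\gamma^{-2}(\pa_t\psi)^2+t^{-2}\sum_i(L_i\psi)^2+\psi^2\,dx,
\]
\[
\E_k(\rho)=\sum_{|I|\leq k}E(\rho,Z^I\phi)^{\frac12},\qquad
\W_k(\rho)=\sum_{|I|\leq k}\big(\|\rho Z^Iu\|_*+\|S(\rho Z^Iu)\|_*\big).
\]
We also put $B_k=|\phi|_k+\gamma^{-1}|\pa\phi|_k$. From $\pa_i=t^{-1}L_i-y_i\pa_t$ and \eqref{KS} we get
\begin{equation}\label{control}
\|B_k\|\lesssim\E_k,\qquad t^{\frac32}B_k\lesssim\E_{k+2},\qquad t\,(|u|_k+|Su|_k)\lesssim\W_{k+2}.
\end{equation}

We need the following facts from local theory; see \cite[Chapter VI]{H} and \cite{LMbook}. For small $\ve$ there is a smooth solution for $2\leq t\leq5$. Its derivatives of order at most $N+1$ are $O(\ve)$ in $L^2$, both on the slices of constant $t$ and on $H_\rho$ for $2\leq\rho\leq3$. The solution vanishes outside $K$. It can be continued past a hyperboloid if, up to that hyperboloid, it is bounded in $C^2$ and satisfies $|uH^{\alpha\beta}\rho_\alpha\rho_\beta|\leq\frac12$ with $u$ small.

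Let $\ve_1=C_b\ve\leq1$, where $C_b$ is a large constant on which implicit constants do not depend. Let $\kappa_k=2^{k-N}\kappa$. We assume that for some $T\geq3$ and all $2\leq\rho\leq T$,
\begin{equation}\label{boot}
\E_k\leq\ve_1\rho^{\kappa_k}\quad(4\leq k\leq N),\qquad
\W_k\leq\ve_1\rho^{\kappa_k}\quad(5\leq k\leq N).
\end{equation}
For the rest of this section we work in $K\cap\{\rho\leq T\}$. By \eqref{control}, and by local theory where $\rho\leq2$, we have the weak decay estimates
\begin{equation}\label{weak}
B_{N-2}\lesssim\ve_1t^{-\frac32}\rho^\kappa,\qquad|u|_{N-2}+|Su|_{N-2}\lesssim\ve_1t^{-1}\rho^\kappa .
\end{equation}

\subsection{Decay estimates}
We set
\[
m=N-4\geq4,\qquad\sigma=\ve_1\gamma^{\frac12-N}.
\]
Note that $\sigma$ is constant along rays. Since $t^{-1}=\gamma^{-2}h$ and $p=O_m(\gamma^2)$, it follows from \eqref{weak} that
\begin{equation}\label{potential}
u=O_m(\gamma^{-2}h),\qquad pu=O_m(h),\qquad pu'=\rho^{-1}pSu=O_m(h^2).
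\end{equation}
We first reduce the Klein-Gordon equation to an oscillator.

\begin{lemma}\label{lemODE}
The function $\Phi=\rho^{3/2}\phi$ satisfies $\Phi=O_{m+2}(\sigma)$, and
\begin{gather}
\rho^{\frac32}\pa_\alpha\phi=\rho_\alpha\Phi'+O_{m+1}(\gamma h\sigma),\qquad
\rho^{\frac32}P\phi=p\Phi+O_m(\gamma^2h\sigma),\label{dphi}\\
\Phi''+(1-pu)\Phi=O_m(h^2\sigma).\label{ODE}
\end{gather}
\end{lemma}

\begin{proof}
Write the equation as $\phi=\Box\phi+uP\phi$. For $k\leq N-3$, \eqref{box1} and \eqref{weak} give
\[
|\phi|_k\lesssim\gamma^{-2}\rho^\kappa\big(|\phi|_k+|\pa\phi|_{k+1}\big)\lesssim\gamma^{-1}\rho^\kappa B_{k+1}.
\]
Since also $|\pa\phi|_k\lesssim B_{k+1}$, we obtain $B_k\lesssim\gamma^{-1}\rho^\kappa B_{k+1}$. Iterating up to the order $N-2$ and using \eqref{weak}, we find $|\Phi|_k\lesssim\gamma^k\rho^{N\kappa}\sigma$ for $k\leq N-2$. This says that $\Phi=O_{m+2}(\sigma)$.

One application of \eqref{rules} gives the first formula in \eqref{dphi}. Because $\rho_\beta$ is constant along rays, a second application gives
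\begin{equation}\label{ddphi}
\rho^{\frac32}\pa_\alpha\pa_\beta\phi=\rho_\alpha\rho_\beta\Phi''+O_m(\gamma^2h\sigma).
\end{equation}
In particular $\rho^{3/2}P\phi=O_m(\gamma^2\sigma)$. By \eqref{box2}, the equation for $\phi$ reads
\begin{equation}\label{ODE0}
\Phi''+\Phi=u\rho^{\frac32}P\phi+\rho^{-2}(\triangle_y+\tfrac34)\Phi=u\rho^{\frac32}P\phi+O_m(h^2\sigma).
\end{equation}
With \eqref{potential}, this shows that $\Phi''=-\Phi+O_m(h\sigma)$. Substitution in \eqref{ddphi} proves the second formula in \eqref{dphi}. Inserting that formula in \eqref{ODE0} proves \eqref{ODE}.
\end{proof}

Fix a smooth function $\chi(t)$ which is $0$ for $t\leq2$ and $1$ for $t\geq3$. We define the corrected wave field, the energy of the oscillator, and the leading source by
\begin{equation}\label{defv}
v=\chi\,\Big(u+\frac{1-\gamma^2}4\phi^2\Big),\qquad
J=\chi\,\big(\Phi'^2+(1-pu)\Phi^2\big),\qquad
G=\frac{1+\gamma^2}{2\rho^3}\,J .
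\end{equation}
Extended by zero outside $K$, these are smooth functions on $\mathcal C\cap\{\rho\leq T\}$. The next proposition is the main step of the proof. Recall that $S+3$ annihilates functions that are homogeneous of degree $-3$.

\begin{prop}\label{propNF}
We have
\begin{equation}\label{eqJ}
J=\Phi^2+\Phi'^2+O_m(h\sigma^2),\qquad J'=O_m(h^2\sigma^2),\qquad|u-v|_m\lesssim\ve_1t^{-2}.
\end{equation}
Moreover, for an exponent $\eta=n\kappa\leq\delta$,
\begin{equation}\label{NF}
-\Box v=G+R,\qquad|R|_m+|(S+3)G|_m\lesssim\ve_1t^{-4+\eta}.
\end{equation}
\end{prop}

\begin{proof}
Where $2\leq t\leq3$, the weights $t$, $\rho$, $\gamma$, $h$ are comparable to $1$, and all the claims follow from \eqref{weak}. So we may take $\chi=1$. The first formula in \eqref{eqJ} follows from \eqref{potential}. By \eqref{ODE} and \eqref{potential},
\[
J'=2\Phi'\big(\Phi''+(1-pu)\Phi\big)-pu'\Phi^2=O_m(h^2\sigma^2).
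\]
Next, $v-u=\rho^{-3}f$ with $f=\frac14(1-\gamma^2)\Phi^2=O_{m+2}(\gamma^2\sigma^2)$. Using \eqref{box2} and $\Phi''=-\Phi+O_m(h\sigma)$, we compute
\[
-\rho^3\Box(v-u)=f''-3\rho^{-1}f'+\rho^{-2}(3-\triangle_y)f
=\frac{1-\gamma^2}2(\Phi'^2-\Phi^2)+O_m(\gamma^2h\sigma^2).
\]
By \eqref{dphi}, we also have $-\rho^3\Box u=\Phi^2+\gamma^2\Phi'^2+O_m(\gamma^2h\sigma^2)$. The sum of the two is
\[
-\rho^3\Box v=\frac{1+\gamma^2}2(\Phi^2+\Phi'^2)+O_m(\gamma^2h\sigma^2)=\rho^3G+O_m(\gamma^2h\sigma^2).
\]
Thus $R$ and $(S+3)G=\frac12(1+\gamma^2)\rho^{-2}J'$ are both $O_m(\gamma^4\rho^{-4}\sigma^2)=O_m(\gamma^8\sigma^2t^{-4})$, and $v-u=O_m(\gamma^5\sigma^2t^{-3})$. Passing from $O_m$ to $|\cdot|_m$ costs a factor $\gamma^m\rho^{n\kappa}\leq\gamma^mt^{n\kappa}$. The remaining claims follow, because $\gamma^{m+8}\sigma^2=\ve_1^2\gamma^{5-N}\leq\ve_1$.
\end{proof}

Only one pointwise estimate for the linear wave equation is needed.

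\begin{lemma}\label{lemJohn}
If $3\leq a\leq4$ and $|g|\leq t^{-a}$ in $\mathcal C$, then $|(-\Box)^{-1}g|\lesssim t^{-1}(t-r)^{3-a}$ in $\mathcal C$. The same holds with $\mathcal C\cap\{\rho\leq T\}$ in place of $\mathcal C$.
\end{lemma}

\begin{proof}
The kernel is positive, so we may take $g=t^{-a}$. The formula for radial solutions gives
\[
(-\Box)^{-1}g=\frac1{2r}\iint\lambda s^{-a}\,d\lambda\,ds\lesssim\frac{t-r}r\int_{t-r}^{t+r}\xi^{1-a}\,d\xi .
\]
Here the double integral is over $0\leq s-\lambda\leq t-r\leq s+\lambda\leq t+r$, and $\xi=s+\lambda$. The last integral is $O(rt^{1-a})$ if $r\leq t/2$, and $O((t-r)^{2-a})$ if $r\geq t/2$. This proves the first statement. The second follows because $\rho$ is nondecreasing along future directed causal lines in $\mathcal C$.
\end{proof}

\begin{prop}\label{propsharp}
We have
\begin{gather}
|\Box v|_m\lesssim\ve_1t^{-3},\qquad|v|_m+|u|_m\lesssim\ve_1t^{-1},\label{sharpu}\\
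|\Phi|+|\Phi'|\lesssim\gamma\sigma,\qquad|\phi|+|\pa\phi|+|P\phi|\lesssim\ve_1t^{-\frac32}.\label{sharpphi}
\end{gather}
\end{prop}

\begin{proof}
For $X=(t,x)\in\mathcal C$,
\begin{equation}\label{dilate}
\frac d{d\lambda}\big(\lambda^3G(\lambda X)\big)=\lambda^2\big((S+3)G\big)(\lambda X),
\end{equation}
and $G(\lambda X)=0$ when $\lambda t\leq2$. We integrate over $0<\lambda\leq1$ and apply $Z^I$. The fields $\Omega$ commute with the dilation, and each translation produces a factor $\lambda\leq1$. Hence \eqref{NF} gives
\[
|G|_m\lesssim\ve_1\int_{2/t}^1\lambda^2(\lambda t)^{-4+\eta}\,d\lambda\lesssim\ve_1t^{-3}.
\]
Since $Z^Iv=(-\Box)^{-1}Z^I(G+R)$, Lemma \ref{lemJohn} with $a=3$ and \eqref{eqJ} prove \eqref{sharpu}.

Next we integrate $|J'|\lesssim\gamma^2\sigma^2\rho^{-2+\delta}$ along a ray, starting at $\rho=1$ where $J=0$. The result is $|J|\lesssim\gamma^2\sigma^2$. As $h\rho^\delta\leq\gamma$, \eqref{eqJ} gives $|\Phi|+|\Phi'|\lesssim\gamma\sigma$. Then \eqref{dphi} gives
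\[
\rho^{\frac32}\big(|\phi|+|\pa\phi|+|P\phi|\big)\lesssim\gamma^3\sigma\leq\ve_1\gamma^{-\frac32}.\qedhere
\]
\end{proof}

\subsection{Improved energy estimate}
Each quadratic term will either contain a factor covered by Proposition \ref{propsharp}, or be bounded by a product of two energies of lower order. In the second case we use $2\kappa_{k-1}=\kappa_k$.

\subsubsection{The Klein-Gordon field}
Let $4\leq k\leq N$, $|I|\leq k$ and $\psi=Z^I\phi$. Then
\[
-\Box\psi+\psi=uH^{\alpha\beta}\pa_\alpha\pa_\beta\psi+f,\qquad
|f|\lesssim|u|_4\,\gamma B_k+\sum_{j=5}^k|u|_j|P\phi|_{k-j}.
\]
By \eqref{sharpu} we have $\gamma|u|_4\lesssim\ve_1/\rho$, and by definition $\|\gamma^{-1/2}|u|_j\|\leq\rho^{1/2}\W_j$. Therefore
\[
\rho\|f\|\lesssim\ve_1\E_k+\sum_{j=5}^k\W_j\,\sup_{H_\rho}\big(t^{\frac32}\gamma^{-1}|P\phi|_{k-j}\big).
\]
If $j=k$, the supremum is $O(\ve_1)$ by \eqref{sharpphi}. If $5\leq j<k$, we use $\gamma^{-1}|P\phi|_{k-j}\lesssim B_{k-j+1}$ and \eqref{control} to bound the term by $C\W_j\E_{k-j+3}\leq C\W_{k-1}\E_{k-1}$. Thus \eqref{boot} gives $\|f\|\lesssim\ve_1^2\rho^{\kappa_k-1}$.

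We multiply the equation by $2\pa_t\psi$ and integrate between $H_2$ and $H_\rho$, where $dt\,dx=\gamma^{-1}d\rho\,dx$. The left side gives $E(\rho,\psi)-E(2,\psi)$. On the right,
\[
2uH^{\alpha\beta}\pa_\alpha\pa_\beta\psi\,\pa_t\psi
=\pa_\alpha(2uH^{\alpha\beta}\pa_\beta\psi\,\pa_t\psi)-\pa_t(uH^{\alpha\beta}\pa_\alpha\psi\,\pa_\beta\psi)+O(|\pa u||\pa\psi|^2).
\]
We have $\|\gamma^{-1}\pa\psi\|\lesssim\E_k$, and \eqref{sharpu} gives $\gamma^2|u|\lesssim\ve_1$ and $\gamma|\pa u|\lesssim\ve_1/\rho$. It follows that
\begin{equation}\label{impE}
E(\rho,\psi)\lesssim\ve^2+\ve_1\E_k(\rho)^2+\int_2^\rho\big(\ve_1s^{-1}\E_k^2+\|f\|\,\E_k\big)\,ds
\lesssim\ve^2+\ve_1^3\rho^{2\kappa_k}.
\end{equation}

\subsubsection{The wave field}
Let $5\leq k\leq N$, $|I|\leq k$, $W=\rho Z^Iu$ and $\tau=\ln\rho$, so that $\pa_\tau=S$. By \eqref{box2},
\[
\pa_\tau^2W-\triangle_yW-W=g,\qquad g=\rho^3Z^I\big((\pa_t\phi)^2+\phi^2\big).
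\]
Since $|g|\lesssim\rho^3\gamma^2\sum_{j\leq k/2}B_jB_{k-j}$, we get
\[
\|g\|_*\lesssim\sum_{j\leq k/2}\E_{k-j}\sup_{H_\rho}t^{\frac32}B_j\lesssim\ve_1\E_k+\E_{k-1}^2\lesssim\ve_1^2e^{\kappa_k\tau}.
\]
Here we used \eqref{sharpphi} for $j=0$. For $j\geq1$ we used \eqref{control}, noting that $j+2\leq k-1$.

On the unit hyperboloid, $\triangle_y\ln\gamma=2+\gamma^{-2}\geq2$ and $|\nabla\ln\gamma|=|y|\leq1$. As $W$ has compact support for each $\tau$,
\[
2\|W\|_*^2\leq\int W^2\triangle_y\ln\gamma\,dV=-2\int W\,\nabla W\cdot\nabla\ln\gamma\,dV\leq2\|W\|_*\|\nabla W\|_* .
\]
This is the classical inequality $\|W\|_*\leq\|\nabla W\|_*$. Consequently the energy
\[
Q=\|\pa_\tau W\|_*^2+\|\nabla W\|_*^2-\|W\|_*^2
\]
satisfies $Q\geq\|\pa_\tau W\|_*^2$ and $dQ/d\tau=2\int g\,\pa_\tau W\,dV\leq2\|g\|_*Q^{1/2}$. At $\rho=2$ we have $Q^{1/2}+\|W\|_*\lesssim\ve$. One integration in $\tau$ bounds $\pa_\tau W$, and a second one bounds $W$:
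\begin{equation}\label{impW}
\|\pa_\tau W\|_*+\|W\|_*\lesssim(\ve+\ve_1^2)\rho^{\kappa_k}.
\end{equation}

By \eqref{impE} and \eqref{impW}, the bounds \eqref{boot} hold with $C(\ve+\ve_1^{3/2})$ in place of $\ve_1$. This is at most $\ve_1/2$ if we first choose $C_b$ large and then $\ve$ small. The conditions for continuation hold by \eqref{weak} and by $\gamma^2|u|\lesssim\ve_1$. Hence the solution is global, and all estimates of this section hold with $T=\infty$ and $\ve_1\lesssim\ve$.

\section{Asymptotics}
We now complete the proofs of Theorem \ref{thm} and Lemma \ref{lemU}. Since $|u-v|\lesssim\ve t^{-2}$ and $1\leq t-r\leq t$ in $K$, it suffices to prove \eqref{asu} and \eqref{asF} for $v$.

\subsection{The wave field in the interior}
By \eqref{dilate} and \eqref{NF}, the limit $G_\infty(X)=\lim_{\lambda\to\infty}\lambda^3G(\lambda X)$ exists, and
\[
|G-G_\infty|\lesssim\ve\int_1^\infty\lambda^2(\lambda t)^{-4+\eta}\,d\lambda\lesssim\ve t^{-4+\eta}.
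\]
This holds in all of $\mathcal C$, not only in $K$. The function $G_\infty$ is homogeneous of degree $-3$ and is $O(\ve t^{-3})$, so it is locally integrable in $\mathbb R^{1+3}$. Thus $(-\Box)^{-1}G_\infty$ is homogeneous of degree $-1$, and we define $U$ by $U(y)/\rho=(-\Box)^{-1}G_\infty$. We have
\[
v-U/\rho=(-\Box)^{-1}(G-G_\infty+R).
\]
Lemma \ref{lemJohn}, with $a=3$ and with $a=4-\eta$, now gives
\begin{equation}\label{interior}
|U/\rho|\lesssim\ve t^{-1},\qquad|v-U/\rho|\lesssim\ve t^{-1}(t-r)^{-1+\eta}.
\end{equation}
This proves \eqref{asu}. It also proves \eqref{eqU}, except for the formula for $G_\infty$, which is obtained below.

The fields $\Omega$ commute with $\Box$ and $S$, so the same argument applies to $\Omega^Iv$ for $|I|\leq m$. Hence each $\Omega^I(\rho v)$ converges as $\rho\to\infty$, locally uniformly in $y$. Since the $\Omega$ span the derivatives in $y$, it follows that $U\in C^m$, and that \eqref{interior} holds for $\Omega^Iv$ and $\Omega^IU$.

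\subsection{The radiation field}
In the region $r\geq t/2$, \eqref{sharpu} gives
\[
(\pa_t-\pa_r)(\pa_t+\pa_r)(rv)=-r\Box v+r^{-1}\sum_{i<j}\Omega_{ij}^2v=O(\ve t^{-2}).
\]
We integrate along the line on which $t+r$ and $\omega$ are constant, starting from $t-r=\frac12$, where $v$ vanishes identically. This segment stays in the region, its length is $O(t-r)$, and $t$ changes on it by at most a factor $2$. Therefore $|(\pa_t+\pa_r)(rv)|\lesssim\ve(t-r)t^{-2}$. Integrating to infinity with $t-r$ fixed, we see that $F$ exists and that
\[
|rv-F(r-t,\omega)|\lesssim\ve(t-r)/t .
\]
For $r\leq t/2$ this bound holds as well, because $|rv|\lesssim\ve$ everywhere and so $|F|\lesssim\ve$.

Next we multiply the second bound in \eqref{interior} by $r$ and use $r/\rho=|y|\gamma$. Letting $t\to\infty$ with $q=r-t\leq-1$ and $\omega$ fixed, so that $|y|=1+q/t\uparrow1$, we obtain
\[
\limsup_{s\uparrow1}\,|F(q,\omega)-(\gamma U)(s\omega)|\lesssim\ve|q|^{-1+\eta}.
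\]
The right side tends to zero as $q\to-\infty$. Hence the upper and lower limits of $(\gamma U)(s\omega)$ agree. We call their common value $A(\omega)$, and the same inequality then completes the proof of \eqref{asF}. The argument of this subsection applies equally to $\Omega^Iv$ for $|I|\leq m-2=N-6$, which gives the other limits in Lemma \ref{lemU}.

\subsection{The Klein-Gordon field}
Since $t(t-r)\geq\rho^2/2$ and $t-r\leq\rho$, \eqref{interior} and \eqref{eqJ} give $pU/\rho=O(h)$ and $p(u-U/\rho)=O_0(h^2)$. The phase $\theta=\rho-\frac12pU\ln\rho$ therefore satisfies
\[
\theta'=1+O(h),\qquad\theta''=O(h^2),\qquad\theta'^2=1-pu+O_0(h^2).
\]
Consider the Wronskian $w=e^{-i\theta}(\Phi'+i\theta'\Phi)$ of $e^{-i\theta}$ and $\Phi$. By \eqref{ODE},
\[
w'=e^{-i\theta}\big(\Phi''+\theta'^2\Phi+i\theta''\Phi\big)=O_0(h^2\sigma).
\]
Thus $w$ has a limit along each ray, which we call $2ia_+(y)$, and $|w-2ia_+|\lesssim\gamma^2\sigma\rho^{-1+\delta}$ in $K$. We put $a_-=\overline{a_+}$. From $\Phi=\operatorname{Im}(e^{i\theta}w)+(1-\theta')\Phi$ we conclude that
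\[
\big|\phi-\rho^{-\frac32}(e^{i\theta}a_++e^{-i\theta}a_-)\big|\lesssim\gamma^2\sigma\rho^{-\frac52+\delta}\lesssim\ve\gamma^{5-N}t^{-\frac52+\delta}.
\]
This proves \eqref{asphi}. If $t-r\leq4$, then $\rho\leq8\gamma$, so $|\phi|\lesssim\sigma\rho^{-3/2+\delta}\lesssim\gamma\sigma\rho^{-5/2+\delta}\lesssim\ve t^{-5/2+\delta}$. By \eqref{sharpphi} we have $|w|\lesssim\gamma\sigma$, and hence $|a_\pm|\lesssim\ve\gamma^{2-N}=\ve(1-|y|^2)^{N/2-1}$.

Finally, $|w|^2=\Phi'^2+\theta'^2\Phi^2=J+O_0(h\sigma^2)$ by \eqref{eqJ}. So $J\to4a_+a_-$ along each ray, and the definition of $G$ in \eqref{defv} gives
\[
G_\infty=2\rho^{-3}(1+\gamma^2)a_+a_- .
\]
This completes the proofs of Theorem \ref{thm} and Lemma \ref{lemU}.\qed

\end{document}
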